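\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}
\newtheorem{eg}[thm]{Example}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator*{\colim}{colim}

\title{Affine manifolds in characteristic one:\\ a valuative proof of Macpherson's theorem}
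\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a direct proof of Macpherson's identification of affine manifolds with boundaryless, overconvergent rigid analytic spaces over a valuation $\F_1$-field. It rests on the observation that over $\F_1$ the group of invertible functions is unchanged by specialisation.

The original statement omits a separation hypothesis, which is automatic for quasi-separated spaces. I identify the necessary and sufficient hypothesis and give an example in which it fails.
\end{abstract}

\tableofcontents

\section{Introduction}

Affine manifolds appear in non-Archimedean geometry as the bases of the torus fibrations of Kontsevich and Soibelman \cite{KS}. Macpherson \cite{I,II} built a rigid analytic geometry from monoids in place of rings, and found that affine manifolds are themselves rigid spaces in this sense. The aim here is to prove his theorem straight from the definitions.

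Fix a non-zero subgroup $H\subseteq\R$, and put $K=\F_1(\!(t^{-H})\!)$. The case $H=\Z$ is that of $\Z$-affine manifolds and $\F_1(\!(t)\!)$. Manifolds have no boundary, but need not be Hausdorff or paracompact. As in \cite{II}, torsion in the groups of units is excluded (\S\ref{BLESS}).

\begin{thrm}[\ref{MAIN}]
There is a fully faithful functor $B\mapsto B^\rig$ from $H$-affine manifolds to rigid analytic spaces over $K$. Its essential image consists of the spaces that are boundaryless, overconvergent, locally of finite type, and satisfy
\begin{itemize}
\item[\emph{(S)}] the closure of each point has a quasi-separated open neighbourhood.
\end{itemize}
The manifold $B$ is Hausdorff if and only if $B^\rig$ is quasi-separated, if and only if $B^\rig$ has affine diagonal. Open subsets of $B$ correspond to overconvergent open subsets of $B^\rig$, and compact polyhedra to non-empty affine open subsets.
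\end{thrm}

Condition (S) does not appear in \cite[\S5.6]{II}, and \emph{the statement made there is false without it} (example \ref{BUG}). The original proof needs each polyhedron to have a quasi-separated overconvergent open neighbourhood on which to develop, and this is what fails in the example. Since (S) is necessary as well as sufficient, the theorem is the strongest correct form of the equivalence. Without (S) there are still charts by open subsets of affine space, but they need not be injective (proposition \ref{CHARTS}).

\subsection*{Overconvergence}

The proof in \cite{II} first classifies normal rigid spaces by collages of polyhedra. It then computes their overconvergent topology and establishes local compactness. Overconvergence is translated into a property of the developing map by means of the cone complexes of \cite{I}, and a comparison of topoi concludes. I know of no other proof.

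None of these steps is needed below. If $y$ specialises to $x$ in any rigid space over $K$, then $\sh O_x^\times=\sh O_y^\times$, and only the ordering of this group changes. A germ of a morphism into a boundaryless space is just a point together with a homomorphism of such ordered groups. This leads to:

\begin{thrm}[\ref{VAL}]
A boundaryless space $X$, locally of finite type over $K$, is overconvergent if and only if, for each $x\in X$, every refinement of the order on $\sh O_x^\times$ comes from exactly one specialisation of $x$.
\end{thrm}

For the space of an affine manifold this condition holds tautologically. Conversely, when it holds, one topological lemma (\ref{SPREAD}) extends any germ of a morphism at a generic point to a neighbourhood of the closure of that point. This lemma gives full faithfulness, constructs the charts, and constructs their inverses.

The criterion is an $\F_1$-analogue of Huber's valuative criterion for partial properness \cite[\S1.3]{Hub}; a valuative criterion for formal $\F_1$-schemes over a Noetherian base is in \cite{I}. The topology of \S\ref{CLOSURE} adapts the theory of overconvergent sheaves \cite[\S8.2]{Hub} and valuative spaces \cite{FK}, and is close in spirit to \cite[\S\S4.1, 4.5]{II}. The description of points by orders occurs in the appendix of \cite{II}, and in the work of Friedenberg and Mincheva \cite{FM}. The counterexample imitates Koll\'ar's bug-eyed covers \cite{Kol}.

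\subsection{On what is assumed}\label{ASSUMED}

From \cite{I,II} I take the definitions, which are recalled as they are needed. I also use linear programming duality, once, and the following facts about spectral spaces \cite[Tags 08YF, 0A2U]{Stacks}. A \emph{pro-constructible} set is one that is closed in the constructible topology.
\begin{itemize}
\item The constructible topology is compact. Spectral maps have pro-constructible image.
\item The closure of a pro-constructible set consists of the specialisations of its points.
\item A cofiltered limit of spectral spaces along spectral maps is spectral, and is non-empty if all the terms are. Each of its quasi-compact open subsets comes from one of the terms.
\end{itemize}
I write $y\leadsto x$ when $x$ is a specialisation of $y$, and qcqs for quasi-compact and quasi-separated.

\section{Rigid analytic spaces}

\subsection{Models}

An $\F_1$-algebra is a commutative monoid with zero. Dividing it by an ideal identifies the elements of that ideal with zero and makes no other identification. If $A$ is topologised by ideals, then $\Spf A$ is its space of open primes. The functions on the locus where $s$ is invertible form the completion of $A[s^{-1}]$, which is simply its quotient by the intersection of the open ideals.

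A \emph{model} is a qcqs formal $\F_1$-scheme $V^+$ marked with a finitely presented closed formal subscheme $Z$. A blow-up is \emph{admissible} if its ideal is of finite type and locally contains a power of the ideal of $Z$. After one such blow-up, $Z$ is locally cut out by a single function $z$.

The qcqs rigid spaces are obtained by inverting admissible blow-ups \cite[\S\S3.1, 3.6]{II}. Thus a morphism $V\to X$ is a morphism from a sufficiently fine model of $V$ to a given model of $X$. The topological space of $V$ is the limit of its models, and so is spectral. The sheaf $\sh O^+$ is the colimit of their structure sheaves, and $\sh O=\sh O^+[z^{-1}]$. The construction is local on $V^+$, and general rigid spaces are glued from qcqs ones along open subsets.

For an additive monoid $Q$, let $\F_1[Q]$ be $Q$ written multiplicatively, with a zero adjoined. The field $K$ is $\F_1[H]$, with integers $\F_1[H^\circ]$, where $H^\circ=H\cap\R_{\le0}$. Fix a non-zero non-unit $t$ of $\F_1[H^\circ]$. All rigid spaces and morphisms will be over $K$. In particular, $t$ is topologically nilpotent on every model and invertible in $\sh O$.

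\subsection{Stalks}

An \emph{order} on an Abelian group $M$ will mean a translation-invariant total preorder. It amounts to a submonoid $M^+=\{m\le0\}$ with $M=M^+\cup-M^+$. One order \emph{refines} another if its $M^+$ is contained in that of the other. Strict inequalities persist under refinement.

Write the sheaf $\sh M=\sh O^\times$ additively. For $m$ in the stalk $M_x$, write $m\le_x0$ if $m$ comes from $\sh O_x^+$.

\begin{lemma}\label{STALK}
Let $x$ be a point of any rigid space over $K$.
\begin{enumerate}
\item The relation $\le_x$ is an order on $M_x$ extending that of $H$. For a morphism $f$, the order $\le_{f(x)}$ is the pullback of $\le_x$.
\item If $y\leadsto x$, then $M_x\to M_y$ is bijective and $\le_x$ refines $\le_y$.
\item The generisations of $x$ form a chain, and they induce distinct orders on $M_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a,s\in\sh O_x^+$, with $s$ invertible in $\sh O_x$. The ideals $(s)$ and $(a,s)$ are admissible near $x$ on some model. Blowing up the first shows that $s$ is cancellable, so that $\sh O_x^+\subseteq\sh O_x$. The two charts of the blow-up of the second show that
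\begin{equation}\label{DIV}
\text{one of $a$ and $s$ divides the other in $\sh O_x^+$.}
\end{equation}
Every unit is a fraction $a/s$, so $\le_x$ is total. The rest of \emph{i)} holds because negative elements of $H$ are non-units of $\sh O_x^+$, and $\sh O^+_{f(x)}\to\sh O^+_x$ is local.

For $y\leadsto x$, let $S_y\subseteq\sh O_x^+$ be the set of elements that become invertible in $\sh O_y^+$. Then $\sh O_y^+$ is the quotient of $\sh O_x^+[S_y^{-1}]$ by an ideal, since this is so on each model. No element of $S_y$ is divisible by $t$, so by \eqref{DIV} they all divide $t$. They are therefore already invertible in $\sh O_x$, and $\sh O_y$ is the quotient of $\sh O_x$ by a proper ideal. Such a quotient does not change the group of units. This proves \emph{ii)}.

By \eqref{DIV}, the divisors of $t$ are totally ordered by divisibility. The sets $S_y$ are stable under taking divisors, so they form a chain. If $S_y\supseteq S_{y'}$, then $y\leadsto y'$, as one sees on each model. Finally, $S_y=\{m\in M_x\mid m\le_x0,\ 0\le_ym\}$ is determined by $\le_y$.
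\end{proof}

I will identify $M_x$ with $M_y$ whenever $y\leadsto x$.

\subsection{Boundaryless spaces}\label{BLESS}

Let $M\supseteq H$ be an Abelian group with $M/H$ finitely generated, and let $P\subseteq M$ be a finite subset with $M=H+\N P$. Write $X_P$ for the rigid space with model $\Spf\F_1[H^\circ+\N P]$, taken with the $t$-adic topology and marked along $t$. These are the spectra of the $\F_1$-fields of finite type over $K$. A space is boundaryless and locally of finite type when it is covered by open subsets of this form \cite[\S5.6]{II}, and these are what I mean by its \emph{affine} open subsets.

From now on, `boundaryless' includes `locally of finite type', and also that the groups $M/H$ are torsion-free. This is the standing hypothesis of \cite[\S\S5.1, 5.7]{II}, where it is interpreted as geometric connectedness. It has to be imposed modulo $H$, so as to exclude finite extensions of $K$.

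\begin{lemma}\label{POINTS}
The points of $X_P$ are the orders on $M$ that extend the order of $H$ and satisfy $P\le0$. The sets $\{m\le0\}$ generate the topology, so specialisation is refinement. The sheaf $\sh M$ is constant with value $M$.
\end{lemma}
\begin{proof}
Every non-zero element of $\F_1[H^\circ+\N P]$ divides a power of $t$. Hence the admissible ideals are all the non-zero finitely generated ideals $(m_1,\dots,m_k)$. The $i$th chart of the blow-up is obtained by adding the elements $m_j-m_i$ to $P$. Completion changes nothing unless $t$ has become a unit, in which case the chart is empty. Thus $\sh M$ is constant.

An order with $P\le0$ picks out a point of each blow-up, namely the prime $\{m<0\}$ in a chart for which $m_i$ is maximal. This construction is inverse to $x\mapsto{\le_x}$. The charts form a basis for the topology, and the $i$th chart is the set where all $m_j-m_i\le0$.
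\end{proof}

\begin{lemma}\label{GERM}
Let $X$ be boundaryless, and let $v$ be a point of any rigid space $V$. Germs at $v$ of morphisms $V\to X$ correspond bijectively to pairs $(x,\phi)$, where $x\in X$ and $\phi:M_x\to M_v$ is a homomorphism over $H$ with ${\le_x}=\phi^*{\le_v}$.
\end{lemma}
\begin{proof}
A germ $f$ gives the pair $(f(v),f^\#)$. Conversely, given $(x,\phi)$, choose an affine neighbourhood $X_P$ of $x$. The group $M=M_x$ is finitely presented over $H$, and $\phi(P)\le_v0$. So on some affine neighbourhood $\Spf A$ of $v$ in a model, $\phi$ is defined as a map $M\to A[z^{-1}]^\times$ taking $P$ into the image of $A$. After blowing up $z$ we get a map $\F_1[H^\circ+\N P]\to A$, continuous because $t$ is topologically nilpotent. The resulting germ takes $v$ to $x$ by lemma \ref{POINTS}.

Every germ taking $v$ to $x$ comes from such a map into some $A$. Two maps inducing the same $\phi$ agree on the finite set $P$, and hence agree, near $v$ on a finer model.
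\end{proof}

\begin{cor}\label{LIFT}
Let $X$ be boundaryless.
\begin{enumerate}
\item If $V$ is also boundaryless, a germ $(x,\phi)$ at $v$ with $\phi$ bijective is a local isomorphism.
\item Let $y\leadsto v$ in any $V$. The germs at $v$ that induce a given germ $(x,\phi)$ at $y$ correspond to the specialisations of $x$ with order $\phi^*{\le_v}$.
\end{enumerate}
\end{cor}
\begin{proof}
In \emph{i)}, the inverse germ is $(v,\phi^{-1})$. In \emph{ii)}, a germ $(x',\phi')$ at $v$ induces $(x'',\phi')$ at $y$, where $x''$ is the unique generisation of $x'$ with order $\phi'^*{\le_y}$. This equals $(x,\phi)$ exactly when $x\leadsto x'$ and $\phi'=\phi$.
\end{proof}

\section{Overconvergence}

\subsection{Extension problems}

The class $f\P$ of \emph{formally projective} morphisms is generated under composition by those modelled by projective morphisms and those modelled by formal completions. It is stable for base change. Embeddings, which are locally cut out by equations $a=a'$, count as projective.

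\begin{defn}[{\cite[\S1.2]{I}, \cite[\S\S4.2, 4.4]{II}}]
Let $U$ be a quasi-compact open subset of a qcqs space $V$. An \emph{overconvergent neighbourhood} of $U/V$ is a factorisation
\[ U\xrightarrow{\ \sigma\ }Y\xrightarrow{\ \pi\ }V \]
of the inclusion with $\pi\in f\P$. These form a cofiltered system. A space $X$, locally of finite type over $K$, is \emph{overconvergent} if
\[ \colim_Y\Hom(Y,X)\longrightarrow\Hom(U,X) \]
is bijective for all $U/V$. Overconvergence over another base is defined in the same way.
\end{defn}

The test space $V$ is arbitrary; it need not be boundaryless or of finite type. It would make no difference to ask for bijectivity only locally on $V$: the extensions constructed below are global, and the test spaces used for the converse are local.

\subsection{Neighbourhoods of the closure}\label{CLOSURE}

Call a sheaf of sets $F$ on a rigid space \emph{overconvergent} if $F_x\to F_y$ is bijective whenever $y\leadsto x$. Locally constant sheaves are examples.

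\begin{lemma}[Spreading out]\label{SPREAD}
Let $F$ be an overconvergent sheaf on a qcqs space $Y$, and let $T\subseteq Y$ be pro-constructible and stable under generisation. Then
\[ \colim_{W\supseteq\overline T}F(W)\longrightarrow\Gamma(T,F) \]
is bijective, where $W$ runs over the open sets containing $\overline T$.
\end{lemma}
\begin{proof}
The locus where two sections agree is open and stable under specialisation in their domain. If it contains $T$, it therefore contains $\overline T$. This gives injectivity.

Let $s\in\Gamma(T,F)$ and $x\in\overline T$. The generisations of $x$ in $T$ form a non-empty chain, so there is one germ at $x$ that induces $s$ at all of them. Represent it by a section $s'$ on a quasi-compact open set $W$. The set of points of $T\cap W$ where $s'\ne s$ is pro-constructible and contains no generisation of $x$. Its closure therefore misses $x$, and after shrinking $W$ it is empty.

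We thus obtain finitely many quasi-compact open sets $W_i$ covering $\overline T$, with sections $s_i$ equal to $s$ on $T\cap W_i$. Let $D$ be the set of points where some two of the $s_i$ are defined and differ. It is pro-constructible, stable under generisation, and disjoint from $T$. A point of $\overline D\cap\overline T$ would have a generisation in $D$ and one in $T$. These are comparable, and the more generic of them would lie in $D\cap T$. So $\overline D\cap\overline T=\emptyset$, and the $s_i$ glue on the neighbourhood $\bigcup_iW_i\setminus\overline D$ of $\overline T$.
\end{proof}

\begin{lemma}\label{TUBE}
Let $\sigma:U\to Y$ be a morphism of qcqs spaces, and let $W\subseteq Y$ be an open set containing $\overline{\sigma(U)}$. Then $\sigma$ factors through a formal completion $Y'\to Y$ with image in $W$.
\end{lemma}
\begin{proof}
Since $Y\setminus W$ is quasi-compact, it lies in a quasi-compact open set $O$ disjoint from $\overline{\sigma(U)}$. This comes from a quasi-compact open subset $O^+$ of a model $Y^+$. Let $Y'$ be modelled by the completion of $Y^+$ along the complement of $O^+$, which is locally cut out by finitely many functions. The image of $Y'$ misses $O$, so lies in $W$.

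The preimages of $O^+$ in the models of $U$ have empty limit, so one of them is empty. On that model the functions just mentioned are topologically nilpotent. Hence $\sigma$ factors through $Y'$.
\end{proof}

\subsection{The valuative criterion}

\begin{thm}\label{VAL}
The following are equivalent for a boundaryless space $X$:
\begin{enumerate}
\item $X$ is overconvergent;
\item for each $x\in X$, every refinement of $\le_x$ is the order of exactly one specialisation of $x$;
\item on every rigid space, the sheaf $\Hom(-,X)$ is overconvergent.
\end{enumerate}
\end{thm}
\begin{proof}
The implication \emph{ii)}$\Rightarrow$\emph{iii)} is corollary \ref{LIFT}.\emph{ii)}.

\medskip
\emph{i)}$\Rightarrow$\emph{ii)}. Let $Q\subseteq M_x^+$ be a refinement. Give $R=\F_1[Q]$ and $R'=\F_1[M_x^+]$ the $t$-adic topology. Since strict inequalities persist under refinement, $tR'\subseteq R$, and every non-zero element of $R$ divides a power of $t$. The group $C=M_x^+\cap-M_x^+$ embeds in $M_x/H$, so is finitely generated. As $M_x^+=Q\cup C$, it follows that $R'$ is a localisation of $R$ at one element.

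Thus $\Spf R'\subseteq\Spf R$, marked along $t$, models a pair $U\subseteq V$. Neither model has non-trivial admissible blow-ups, because finitely generated ideals are principal. So $U$ and $V$ are local, and morphisms out of them are germs at their closed points. The germ $(x,\id)$ is a morphism $U\to X$. By corollary \ref{LIFT}, its extensions to $V$ are the specialisations of $x$ with order $Q$.

It therefore suffices to show that, for each overconvergent neighbourhood $Y$ of $U/V$, the map $\sigma$ extends to a section $V\to Y$. Indeed, composing with this section carries both existence and uniqueness of extensions from $Y$ to $V$. By base change and induction we may treat the two generators of $f\P$ separately.

If $Y$ is projective, then $\sigma$ has homogeneous co-ordinates $(a_0:\dots:a_n)$ in $R'$. Dividing by the one that is largest for $Q$ puts them all in $R$, makes one of them $1$, and preserves all homogeneous equations. This gives the section. If $Y$ is a completion, the equations of its centre are topologically nilpotent in $R'$. They are then so in $R$, since $tR'\subseteq R$, and $Y=V$.

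\medskip
\emph{iii)}$\Rightarrow$\emph{i), existence.} By lemma \ref{SPREAD}, a morphism $U\to X$ extends to an open set containing $\overline U$. By lemma \ref{TUBE}, some overconvergent neighbourhood of $U/V$ maps into this open set.

\medskip
\emph{iii)}$\Rightarrow$\emph{i), uniqueness.} Let $g_1,g_2:Y\to X$ be defined on an overconvergent neighbourhood, with $g_1\sigma=g_2\sigma$. We will refine $Y$ until $g_1=g_2$.

The set $T=\sigma(U)$ is pro-constructible, and $\pi$ maps it homeomorphically onto $U$. It is also stable under generisation. To see this, let $y\leadsto\sigma(u)$, and put $\rho=\sigma\pi$ on $\pi^{-1}U$. Then $\rho(y)\leadsto\sigma(u)$ too. For $m\in M_{\sigma(u)}$, the element $\rho^\#m-m$ is killed by $\sigma^\#$. It is therefore both $\le0$ and $\ge0$ at $\sigma(u)$, and hence at $y$. So $y$ and $\rho(y)$ induce the same order, and $y=\rho(y)\in T$ by lemma \ref{STALK}.

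The sheaf of homomorphisms $g_1^{-1}\sh M\to g_2^{-1}\sh M$ over $H$ is locally constant. It has the identity as a section over $T$. By lemmas \ref{SPREAD} and \ref{TUBE}, we may refine $Y$ so that this extends to a global section $\theta$. Put
\[ \chi=g_1^\#-g_2^\#\theta:\ g_1^{-1}\sh M\longrightarrow\sh M_Y. \]
Then $\chi$ vanishes on $H$, and $\sigma^\#\chi=0$.

Next we impose the equation $\chi=0$. Cover $Y$ by finitely many quasi-compact open sets, on each of which $g_1^{-1}\sh M$ has a finite list of generators $m$ over $H$. Refining the cover and changing signs, we may assume that each $\chi(m)$ is a section $a_m$ of $\sh O^+$. On an overlap, each $a_m$ from one list locally satisfies a relation $a_mw=w'$, with $w,w'$ monomials in the functions from the other list. These finitely many functions and relations descend to a single model of $Y$. There the equations $a_m=1$ from different lists are equivalent on overlaps. They therefore define an embedding into $Y$, through which $\sigma$ factors. Replacing $Y$ by its source, we have $g_1^\#=g_2^\#\theta$.

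At each point of $\sigma(U)$, the maps $g_1,g_2$ have the same value and $\theta=\id$. By lemma \ref{GERM} they have the same germ there. By \emph{iii)}, they then agree on an open set containing $\overline{\sigma(U)}$, and lemma \ref{TUBE} finishes the proof.
\end{proof}

\begin{cor}\label{OPEN}
An open subset of a boundaryless, overconvergent space $X$ is overconvergent, whether over $K$ or over $X$, if and only if it is stable under specialisation.
\end{cor}
\begin{proof}
Over $K$, this is criterion \emph{ii)}. Over $X$, sufficiency is lemma \ref{TUBE}. Necessity follows from the test pairs $U/V$ used for \emph{i)}$\Rightarrow$\emph{ii)}, whose overconvergent neighbourhoods all have sections.
\end{proof}

\section{From orders to affine manifolds}

\subsection{The rigid space of a manifold}

Let $M\cong H\oplus\Z^n$ and $N=\Hom_H(M,\R)\cong\R^n$. Then $M$ is the group of affine functions on $N$ with integer slopes and constant term in $H$. A map of such spaces is \emph{affine} if it is locally induced by homomorphisms of these groups over $H$. An \emph{$H$-affine manifold} is glued from open subsets of the spaces $N$ along affine isomorphisms.

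The spaces $X_P$, for varying $P\subseteq M$, glue along their open subsets $X_{P\cup P'}$ to a quasi-separated, boundaryless space $N^\rig$. Its points are the orders on $M$ that extend the order of $H$ and for which every element is bounded above by an element of $H$. For such an order $x$, the formula
\[ b(x)(m)=\inf\{h/k\mid h\in H,\ k\ge1,\ km\le_xh\} \]
defines the unique order-preserving homomorphism $M\to\R$ over $H$. This gives a map $b:N^\rig\to N$. It has a section $c$, where $c(p)$ is the order pulled back from $\R$ along $p$.

The image of $X_P$ is the compact polyhedron $\Delta_P=\{P\le0\}\subseteq N$, and
\[ c(\Delta_P)\cup b^{-1}\{P<0\}\subseteq X_P. \]
The open sets $\{P<0\}$ form a basis for the topology of $N$.

\begin{lemma}\label{B}
The map $b$ is continuous and closed. The fibre $b^{-1}(p)$ is the closure of $c(p)$, and $c(p)$ has no proper generisation.
\end{lemma}
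\begin{proof}
We have $b(x)=p$ exactly when $\le_x$ refines $c(p)$. This proves the second sentence. The set $\{x\mid b(x)(m)<r\}$ is the union of the open sets $\{km\le h\}$ with $h<kr$, so $b$ is continuous. If $D$ is closed, then $b(D\cap X_P)$ is compact and agrees with $b(D)$ on $\{P<0\}$. So $b(D)$ is closed.
\end{proof}

For $W\subseteq N$ open, put $W^\rig=b^{-1}W$. By the lemma, these are precisely the open sets stable under specialisation, and they are cofinal among the neighbourhoods of any union of fibres. Apply lemma \ref{SPREAD} to $T=\{c(p)\}$, inside an $X_P$ with $P(p)<0$. For any overconvergent sheaf $F$ defined near $b^{-1}(p)$, we obtain
\begin{equation}\label{STAR}
\colim_{W\ni p}F(W^\rig)=F_{c(p)}.
\end{equation}

A homomorphism $M'\to M$ over $H$ induces a morphism $N^\rig\to N'^\rig$, compatible with $b$ and $c$. Glueing therefore gives a functor $B\mapsto B^\rig$, together with a quotient map $b:B^\rig\to B$ and a section $c$.

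\begin{prop}\label{FF}
The space $B^\rig$ is boundaryless and overconvergent, and satisfies \emph{(S)}. The functor $B\mapsto B^\rig$ is fully faithful.
\end{prop}
\begin{proof}
Points of $B$ are closed, so the closure of $x\in B^\rig$ lies in its fibre, and hence in a chart $W^\rig$. This gives (S). The specialisations of $x$ in that chart are just the refinements of its order, so theorem \ref{VAL} gives overconvergence.

For full faithfulness, compare stalks of the two sheaves
\[ W\mapsto\Hom(W,B')\qquad\text{and}\qquad W\mapsto\Hom(W^\rig,B'^\rig) \]
on $B$. By theorem \ref{VAL} and \eqref{STAR}, the stalk at $p$ of the second is the set of germs $(x',\phi)$ at $c(p)$. In charts, the condition ${\le_{x'}}=\phi^*{\le_{c(p)}}$ says that $x'=c(p\circ\phi)$. So these pairs are exactly the germs at $p$ of affine maps into $B'$.
\end{proof}

\subsection{Charts}

\begin{prop}\label{CHARTS}
Let $X$ be boundaryless and overconvergent. Each point of $X$ lies in the image of a local isomorphism $g:W^\rig\to X$, with $W$ open in some $N$, whose image is stable under specialisation. If $X$ satisfies \emph{(S)}, then $g$ can be chosen to be an open immersion.
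\end{prop}
\begin{proof}
Every point is a specialisation of a point $x=c(p)$ of some affine open set $X_P\subseteq X$, so it suffices to treat $x$. Regard $X_P$ also as an open subset of $N^\rig$. By \eqref{STAR}, the germ at $c(p)$ of $X_P\to X$ extends to a morphism $g:W^\rig\to X$, for some neighbourhood $W$ of $p$.

The map $g^\#$ of locally constant sheaves is bijective at $c(p)$, hence near $b^{-1}(p)$. After shrinking $W$ it is bijective everywhere, and $g$ is a local isomorphism by corollary \ref{LIFT}. By criterion \ref{VAL}.\emph{ii)}, $g$ maps the specialisations of any point $y$ onto those of $g(y)$. This proves the first claim.

Now assume (S). The set $\overline{\{x\}}=g(b^{-1}(p))$ is quasi-compact, so it has a qcqs open neighbourhood in $X$. Apply lemma \ref{SPREAD} there to $T=\{x\}$ and the sheaf $\Hom(-,N^\rig)$. It extends the germ at $x$ of $X_P\to N^\rig$ to a morphism $g'$, defined on a neighbourhood of $\overline{\{x\}}$. The composite $g'g$ is defined near $b^{-1}(p)$ and has the germ of the identity at $c(p)$. By \eqref{STAR}, it is the inclusion $W^\rig\subseteq N^\rig$ after shrinking $W$. So $g$ is injective.
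\end{proof}

\subsection{The equivalence}

Two terms in the statement need to be made precise.

A \emph{compact polyhedron} in $B$ is a non-empty $\Delta_P\subseteq N$, together with the germ along $\Delta_P$ of an affine local isomorphism into $B$ that is injective on $\Delta_P$. It is taken up to affine isomorphism of the pair $(N,\Delta_P)$. If $B$ is Hausdorff, the map is injective near $\Delta_P$, so this is just a compact $H$-rational polyhedron in a chart.

The diagonal of $X$ is \emph{affine} if $X\times X$ is covered by affine open sets whose preimages are affine, possibly empty. The condition must be read locally in this way, since two arcs in a circle can have disconnected intersection.

\begin{thm}\label{MAIN}
The functor $B\mapsto B^\rig$ is an equivalence from the category of $H$-affine manifolds to that of boundaryless, overconvergent rigid spaces, locally of finite type over $K$, that satisfy \emph{(S)}. Moreover:
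\begin{enumerate}
\item open subsets of $B$ correspond to overconvergent open subsets of $B^\rig$;
\item compact polyhedra in $B$ correspond to non-empty affine open subsets of $B^\rig$;
\item $B$ is Hausdorff $\Leftrightarrow$ $B^\rig$ has affine diagonal $\Leftrightarrow$ $B^\rig$ is quasi-separated.
\end{enumerate}
In particular, Hausdorff $H$-affine manifolds are equivalent to quasi-separated, boundaryless, overconvergent spaces locally of finite type over $K$.
\end{thm}
\begin{proof}
\emph{Equivalence.} By proposition \ref{FF}, only essential surjectivity remains. By proposition \ref{CHARTS}, a space $X$ as in the statement is covered by open sets $W_i^\rig$ stable under specialisation. Their intersections are again stable under specialisation, so have the form $W_{ij}^\rig$ with $W_{ij}\subseteq W_i$ open. By full faithfulness, the transition maps come from affine isomorphisms $W_{ij}\cong W_{ji}$ satisfying the cocycle condition. These glue the $W_i$ to a manifold $B$ with $B^\rig\cong X$.

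\medskip
\emph{Open sets.} Part \emph{i)} is corollary \ref{OPEN} together with lemma \ref{B}.

\medskip
\emph{Polyhedra.} We first check that $X_P$ depends only on $\Delta_P\neq\emptyset$. Suppose that $m\in M$ is non-positive on $\Delta_P$. By linear programming duality \cite[ch.~7]{Sch}, there are $\lambda_q\ge0$ such that $m-\sum_{q\in P}\lambda_qq$ is a non-positive constant. We may take a basic solution, which is rational because the slopes are integers. Clearing denominators gives $km\in H^\circ+\N P$ for some $k\ge1$. So $m\le0$ on $X_P$, as required.

A compact polyhedron in $B$ now induces a local isomorphism $X_P\to B^\rig$. This is injective on each fibre of $b$ and separates distinct fibres, so is an open immersion.

Conversely, let $X_P\to B^\rig$ be an open immersion. The closure of $X_P$ in $N^\rig$ is $b^{-1}\Delta_P$. By lemma \ref{SPREAD}, applied in a larger affine open set, the immersion extends to $W^\rig$ for some $W\supseteq\Delta_P$, uniquely up to shrinking $W$. By full faithfulness it comes from an affine map $W\to B$. This is a local isomorphism along $\Delta_P$, and is injective there since $c(\Delta_P)\subseteq X_P$. The same argument, with the connectedness of $\Delta_P$, shows that any isomorphism $X_P\cong X_{P'}$ comes from an affine isomorphism $(N,\Delta_P)\cong(N',\Delta_{P'})$. The two constructions are therefore mutually inverse.

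\medskip
\emph{Separation.} Suppose that $B$ is Hausdorff. Two points of $B^\rig$ in distinct fibres have disjoint affine neighbourhoods, and two points in the same fibre have a common affine neighbourhood. The products of these pairs of neighbourhoods cover $B^\rig\times B^\rig$, so the diagonal is affine. An affine diagonal is quasi-compact, which is to say that the space is quasi-separated.

Finally, suppose that $B^\rig$ is quasi-separated, and let $p\ne p'$ in $B$. In a chart, $b^{-1}(p)$ is the filtered intersection of the $X_P$ with $P(p)<0$, and likewise for $p'$. The sets $X_P\cap X_{P'}$ are quasi-compact and open, and their intersection is empty. By compactness of the constructible topology, one of them is empty. Then $\Delta_P$ and $\Delta_{P'}$ are disjoint neighbourhoods of $p$ and $p'$.
\end{proof}

\begin{remark}
The absence of torsion in $M/H$ served only to make $M$ a group of functions on $N$. If torsion is allowed, the same proof of the equivalence applies to manifolds that carry the local system of groups $M$ as part of their structure.
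\end{remark}

\subsection{On the separation hypothesis}

\begin{eg}[A bug-eyed line]\label{BUG}
Let $M=H\oplus\Z m$, so that $N=\R$. The fibre of $\R^\rig$ over $0$ has three points. One is the open point $c(0)$. The others are its specialisations $0^+$ and $0^-$, at which $m$ is infinitesimally positive and negative.

The open sets $X_+=\{m\ge0\}$ and $X_-=\{m\le0\}$ have open subsets
\[ X_+\setminus\{0^+\}=\{c(0)\}\sqcup(0,\infty)^\rig,\qquad X_-\setminus\{0^-\}=\{c(0)\}\sqcup(-\infty,0)^\rig. \]
Each of these is a disjoint union of two open sets. Glue $X_+$ to $X_-$ along them, using the \emph{identity} on the first summand and $m\mapsto-m$ on the second. The result is a boundaryless space $X$, locally of finite type, with a surjective local isomorphism $\R^\rig\to X$.

The closure of $c(0)$ in $X$ is still $\{c(0),0^+,0^-\}$, and these points carry the three refinements of its order. The remaining points form a copy of $(0,\infty)^\rig$ that is stable under specialisation. So $X$ is overconvergent by theorem \ref{VAL}.

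Any manifold $B$ is the quotient of $B^\rig$ by the equivalence relation generated by specialisation. The corresponding quotient of $X$ is $\R/\{\pm1\}=[0,\infty)$, which is not a manifold without boundary. Hence $X$ is not the rigid space of any affine manifold, Hausdorff or otherwise, and (S) cannot be omitted from theorem \ref{MAIN}.
\end{eg}

\end{document}
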